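\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A Short Proof of Population Recovery from the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{population recovery from the deletion channel}, one must learn a distribution on $\ell$ unknown $n$-bit strings from samples whose bits have been deleted at random. Narayanan \cite{Nar21} proved that $\exp\big(\tilde O(n^{1/3})\cdot \ell^2\big)$ samples suffice, using estimators for the higher moments of a generating function.

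We give a short, self-contained proof of this theorem, which also lowers the factor $\ell^2$ to $\ell^{4/3}$. One trace can be split into $2\ell-1$ independent sparser traces of the same string. A product of tests, one on each piece, then isolates any chosen string of the mixture. This reduces population recovery to telling two strings apart, so every sample bound for trace reconstruction that holds at small retention probabilities gives one for population recovery.
\end{abstract}

\section{Introduction} \label{Introduction}

\emph{Population recovery} is the task of learning a distribution on strings from corrupted samples. It was first studied for erasures and bit flips \cite{DRWY12, WY16}, and Ban et al.\ \cite{BCFSS19} introduced the version for the \emph{deletion channel}. This channel keeps each bit of a string $x$ independently with a \emph{retention probability} $p$ and outputs the kept bits in order, without their positions. The output is called a \emph{trace} of $x$. A distribution is \emph{$\ell$-sparse} if its support has at most $\ell$ elements.

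\medskip
\textbf{Population Recovery Problem:} We are given integers $n \ge 2$ and $\ell \ge 1$ and reals $0<p,\eps<1$. An $\ell$-sparse distribution $\cD$ on $\{0,1\}^n$ is hidden. Each of $K$ independent samples is a trace, with retention probability $p$, of a fresh string drawn from $\cD$. With probability at least $2/3$, we must output a distribution $\cD'$ with $\dTV(\cD,\cD') \le \eps$. How large does $K$ need to be?
\medskip

The case $\ell=1$ is the \emph{trace reconstruction problem}. Throughout, $\log$ is the natural logarithm and $O(\cdot)$ hides only absolute constants.

\subsection{Our Results}

Ban et al.\ showed that $\eps^{-2}(2/p)^{\sqrt n (\log n)^{O(\ell)}}$ samples suffice. They also showed that, for constant $p$ and $\eps = 0.49$, one needs $n^{\Omega(\ell)}$ samples when $\ell \le n^{0.499}$. Narayanan's main theorem improves their upper bound as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Nar21}}] \label{old}
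Each of the following numbers of samples suffices for population recovery:
\begin{align}
K &= \eps^{-2}\exp\Big(O\big(n^{1/3}(\log n)^{2/3}\,\ell^{2}p^{-2/3}\big)\Big), \label{OldEq1}\\
K &= \eps^{-2}\exp\Big(O\big(n^{1/3}(\log n)^{2/3}\,\ell^{7/3}p^{-1/3}+(\log n)\,\ell^3p^{-1}\big)\Big). \label{OldEq2}
\end{align}
\end{theorem}

We prove a single bound that implies both.

\begin{theorem} \label{main}
For all $n,\ell,p,\eps$, population recovery can be solved with
\[K=\eps^{-2}\exp\Big(O\big(n^{1/3}(\log n)^{2/3}\,\ell^{4/3}p^{-1/3}\big)\Big)\]
samples.
\end{theorem}

Indeed, $\ell^{4/3}p^{-1/3}$ is at most both $\ell^2p^{-2/3}$ and $\ell^{7/3}p^{-1/3}$, so Theorem \ref{old} follows for all values of the parameters. The only outside result used in our proof is Hoeffding's inequality.

The main step is a reduction to two strings. Let $\mu_x^\rho$ be the law of a trace of $x$ with retention probability $\rho$, and let
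\[\delta(n,\rho):=\min_{x\ne y\in\{0,1\}^n}\dTV(\mu_x^\rho,\mu_y^\rho).\]
This is positive, since a trace may be the whole string.

\begin{theorem} \label{Reduction}
Let $k=2\ell-1$ and $\delta=\delta(n,p/k)$. Then population recovery can be solved with
\[K=\left\lceil 32\,n\ell^3\,\eps^{-2}\,\delta^{-2k}\right\rceil\]
samples.
\end{theorem}

Like Theorem \ref{old}, these results concern the number of samples, and the algorithm searches over all possible supports. Narayanan has a separate theorem on running time \cite[Theorem 1.3]{Nar21}, which we do not reprove.

\subsection{Comparison to Trace Reconstruction}

For constant $p$, trace reconstruction was shown to need at most $\exp(O(n^{1/3}))$ traces by De, O'Donnell, and Servedio \cite{DOS17} and by Nazarov and Peres \cite{NP17}. Chase \cite{Cha21} lowered this to $\exp(\tilde O(n^{1/5}))$, and Narayanan asked whether population recovery admits a similar improvement. Recently, Burudgunte, Valiant, and Wang \cite{BVW26} gave a quasipolynomial bound for trace reconstruction, which was sharpened in \cite{Ope26}.

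Theorem \ref{Reduction} transfers such bounds to mixtures. We record three consequences. Each uses one cited result, and none is needed for Theorem \ref{main}.

\begin{corollary} \label{Consequences}
Each of the following numbers of samples suffices for population recovery:
\begin{enumerate}
\item[(a)] $\eps^{-2}\exp\big(O(n^{1/3}\ell^{4/3}p^{-1/3})\big)$;
\item[(b)] $\eps^{-2}(\ell/p)^{O(\ell\sqrt n)}$, provided that $p\le \frac12 n^{-1/2}$;
\item[(c)] $\eps^{-2}\exp\big(O(\ell^{10/3}p^{-7/3}(\log_2 n)^c)\big)$, for an absolute constant $c$.
\end{enumerate}
\end{corollary}

Part (b) strengthens the bound for small $p$ in \cite[Theorem 1.4]{Nar21}. Part (c), which rests on the preprint \cite{BVW26}, answers Narayanan's question as far as samples are concerned.

\subsection{Outline of Paper}

Section \ref{Outline} describes the argument and the origins of its ingredients. Section \ref{Preliminaries} contains two standard facts. Section \ref{Bound} proves Theorems \ref{main} and \ref{Reduction}, and Section \ref{Further} derives Corollary \ref{Consequences}.

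\section{Proof Outline} \label{Outline}

\subsection{Techniques of Previous Papers}

The method of \cite{DOS17, NP17} attaches to a string $x$ the polynomial whose coefficients are the bits of $x$. A linear statistic of the trace estimates this polynomial at a point $z$ near $1$, and the polynomials of two different strings cannot agree too closely on an arc around $1$. Linear statistics cannot handle mixtures, because different mixtures can have the same bitwise average \cite{BCFSS19}.

Narayanan therefore estimates the first $2\ell-1$ powers of the polynomial. The estimators are built from sums over tuples of trace positions, with one sum for each composition of the exponent. He then bounds the least singular value of a Vandermonde matrix. This requires one point $z$ that separates all pairs among $2\ell$ strings at once, which he obtains from a theorem of Borwein and Erd\'elyi \cite{BE97}. Finally, $z$ is rounded to a finite grid. The bounds \eqref{OldEq1} and \eqref{OldEq2} come from carrying this out on two different regions of the complex plane.

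\subsection{Our Techniques}

Suppose that each sample consisted of $2\ell-1$ independent traces of the \emph{same} string. To measure the weight of a string $x$ against $2\ell-1$ rivals, we could assign one trace to each rival $y$ and apply a test with mean $1$ under $x$ and mean $0$ under $y$. By independence, the product of these tests has mean $1$ under $x$ and mean $0$ under every rival. So its mean under the mixture is exactly the weight of $x$.

Such samples can be manufactured from ordinary ones, at the cost of dividing $p$ by $2\ell-1$. All that remains is to separate two strings, and each pair may use its own test. Higher-moment estimators, Vandermonde matrices, the common point $z$, and the grid are no longer needed.

The ingredients have earlier sources.
\begin{itemize}
\item The splitting of a trace (Lemma \ref{Split}) is, up to an extra thinning, the ``remnant channel'' decomposition of Srinivasavaradhan, Du, Diggavi, and Fragouli \cite{SDDF20}. Burudgunte, Valiant, and Wang \cite{BVW26} use such a splitting to simulate products of statistics of a single string.
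\item That groups of $2\ell-1$ samples from a common component determine a mixture of $\ell$ distributions is known from Rabani, Schulman, and Swamy \cite{RSS14} and Vandermeulen and Scott \cite{VS19}. Our product test is a quantitative form of this fact. As in \cite{Nar21}, we finish by outputting any sparse distribution that fits the estimates.
\item The bound for two strings (Proposition \ref{Arc} and Lemma \ref{TwoStrings}) follows \cite{NP17}. The cube-root dependence on the retention probability is due to \cite{DOS17}; we obtain it from a second moment, which covers all retention probabilities at once.
\end{itemize}
Our contribution is to combine the first two ideas into a reduction for population recovery. We give proofs of all three.

\section{Preliminaries} \label{Preliminaries}

We write $|t|$ for the length of a string $t$, and $[k]$ for $\{1,\dots,k\}$. Hoeffding's inequality \cite{Hoe63} says that the average of $K$ i.i.d.\ random variables in $[-B,B]$ differs from its mean by more than $\eta$ with probability at most $2\exp(-K\eta^2/(2B^2))$.

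We also need one elementary fact about polynomials.

\begin{proposition} \label{Arc}
Let $A$ be a nonzero polynomial of degree less than $n$ with coefficients in $\{-1,0,1\}$, and let $L$ be a positive integer. Then $|A(z)|\ge n^{1-L}$ for some $z$ with $|z|=1$ and $|\arg z|\le \pi/L$.
\end{proposition}

\begin{proof}
Dividing $A$ by a power of $z$ does not change $|A|$ on the unit circle, so assume $|A(0)|=1$. Let $\omega$ be a primitive $L$th root of unity, and let $G(z)=\prod_{j=1}^{L}A(\omega^j z)$. The average of $G$ over the unit circle is $G(0)$, which has modulus $1$. Hence $|G(z_0)|\ge1$ for some $z_0$ on the circle. One of the $L$ points $\omega^jz_0$ has argument in $[-\pi/L,\pi/L]$, and $|A|\le n$ at each of the other $L-1$.
\end{proof}

\section{Sample Complexity Bound} \label{Bound}

We begin by turning one trace into several.

\begin{lemma} \label{Split}
For every integer $k \ge 1$, there is a randomized procedure, not depending on $x$, that turns one sample from $\mu_x^p$ into $k$ independent samples from $\mu_x^{p/k}$.
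\end{lemma}

\begin{proof}
Let $\nu$ be the law of a random subset of $[k]$ that contains each element independently with probability $p/k$. This subset is nonempty with probability at most $p$. So we can define a distribution $\nu'$ by setting $\nu'(J)=\nu(J)/p$ for $J\ne\emptyset$ and putting the remaining mass on $\emptyset$. The procedure gives each bit of the trace an independent label drawn from $\nu'$. Its $j$th output is the subsequence of bits whose labels contain $j$.

For the analysis, give the deleted bits of $x$ the label $\emptyset$. The labels of $x_1,\dots,x_n$ are then independent. Each equals a given nonempty $J$ with probability $p\,\nu'(J)=\nu(J)$, and so has law $\nu$. Thus the $nk$ events ``position $i$ is kept in output $j$'' are independent, each with probability $p/k$.
\end{proof}

This is all that the reduction needs.

\begin{proof}[Proof of Theorem \ref{Reduction}]
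Write $\mu_x$ for $\mu_x^{p/k}$. For each ordered pair $x\ne y$ in $\{0,1\}^n$, choose a set $E$ of traces with $\mu_x(E)-\mu_y(E)\ge\delta$, and let
\[h_{x,y}(t):=\frac{\mathbf 1[t\in E]-\mu_y(E)}{\mu_x(E)-\mu_y(E)}.\]
Then $|h_{x,y}|\le \delta^{-1}$, and $h_{x,y}$ has mean $1$ under $\mu_x$ and mean $0$ under $\mu_y$.

Call $\tau=(x;y^{(1)},\dots,y^{(k)})$ a \emph{test} if its entries lie in $\{0,1\}^n$ and each $y^{(j)}$ differs from $x$. There are at most $2^{n(k+1)}=4^{n\ell}$ tests. Given a sample, split it into $t^{(1)},\dots,t^{(k)}$ by Lemma \ref{Split}, and compute
\[H_\tau:=\prod_{j=1}^k h_{x,y^{(j)}}(t^{(j)})\in[-\delta^{-k},\delta^{-k}].\]
The pieces are independent given the underlying string $u$. So if $u$ is drawn from a distribution $\cP$, then $H_\tau$ has mean
\[m_\tau(\cP):=\sum_u \cP(u)\prod_{j=1}^k\BE_{t\sim\mu_u}\big[h_{x,y^{(j)}}(t)\big].\]
The product is $1$ when $u=x$, and it is $0$ when $u$ is one of the $y^{(j)}$. Therefore
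\begin{equation} \label{Isolate}
m_\tau(\cP)=\cP(x)\quad\text{whenever $\cP$ is supported in $\{x,y^{(1)},\dots,y^{(k)}\}$.}
\end{equation}

The algorithm computes the average $\hat m_\tau$ of $H_\tau$ over the $K$ samples, for every test $\tau$. It outputs any $\ell$-sparse distribution $\cD'$ such that $|m_\tau(\cD')-\hat m_\tau|\le \eps/(2\ell)$ for all $\tau$. By Hoeffding's inequality and a union bound, $\cD$ itself meets this condition except with probability
\[4^{n\ell}\cdot 2\exp\left(-\frac{K\eps^2\delta^{2k}}{8\ell^2}\right)\le 2\cdot 4^{n\ell}e^{-4n\ell}<\frac13.\]

Suppose that it does. Then an output $\cD'$ exists, and $|m_\tau(\cD)-m_\tau(\cD')|\le\eps/\ell$ for all $\tau$. Let $S$ be the union of the supports of $\cD$ and $\cD'$, so that $|S|\le 2\ell=k+1$. For each $x\in S$, some test $(x;y^{(1)},\dots,y^{(k)})$ contains all of $S$, and \eqref{Isolate} gives $|\cD(x)-\cD'(x)|\le\eps/\ell$. Hence $\dTV(\cD,\cD')\le\frac12\cdot2\ell\cdot\eps/\ell=\eps$.
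\end{proof}

It remains to separate two strings.

\begin{lemma} \label{TwoStrings}
For all $n\ge2$ and $0<\rho<1$, we have $\delta(n,\rho)\ge e^{-O(\Lambda)}$, where $\Lambda=(n/\rho)^{1/3}(\log n)^{2/3}$.
\end{lemma}

\begin{proof}
Fix $x\ne y$, write $\mu_x,\mu_y$ for $\mu_x^\rho,\mu_y^\rho$, and let $A(z)=\sum_{i=1}^n(x_i-y_i)z^{i-1}$. For $z$ on the unit circle, set
\[w=1+\frac{z-1}{\rho},\qquad F(t)=\sum_{j=1}^{|t|}t_jw^{j-1}.\]
The bit $x_i$ is kept with probability $\rho$, and independently, the number of kept bits before it is $\mathrm{Bin}(i-1,\rho)$. So its contribution to $\BE_{\mu_x}F$ is $\rho x_i(1-\rho+\rho w)^{i-1}=\rho x_iz^{i-1}$. It follows that
\[\BE_{\mu_x}F-\BE_{\mu_y}F=\rho A(z).\]
Since $2\operatorname{Re}(z-1)=-|z-1|^2$, we have $|w|^2=1+(1-\rho)|z-1|^2/\rho^2\ge1$, and so $|F(t)|\le n|w|^{|t|}$. The length $|t|$ is $\mathrm{Bin}(n,\rho)$ under both $\mu_x$ and $\mu_y$. Thus, under either law,
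\[\BE|F|^2\le n^2\big(1-\rho+\rho|w|^2\big)^n\le n^2e^{n|z-1|^2/\rho}.\]
By the Cauchy--Schwarz inequality,
\begin{equation} \label{CS}
\begin{split}
\rho^2|A(z)|^2&\le\Big(\sum_t|\mu_x(t)-\mu_y(t)|\Big)\Big(\sum_t\big(\mu_x(t)+\mu_y(t)\big)|F(t)|^2\Big)\\
&\le 4n^2e^{n|z-1|^2/\rho}\,\dTV(\mu_x,\mu_y).
\end{split}
\end{equation}
Now take $z$ from Proposition \ref{Arc}, so that $|z-1|\le\pi/L$ and $|A(z)|\ge n^{1-L}$. This gives
\[\dTV(\mu_x,\mu_y)\ge\frac{\rho^2}{4}\exp\left(-2L\log n-\frac{\pi^2n}{\rho L^2}\right).\]
Choose $L=\lceil\Lambda/\log n\rceil$. Since $\Lambda\ge\log n$, we have $L\log n\le2\Lambda$. Also $n/(\rho L^2)\le\Lambda$, and $\log(4/\rho^2)=O(\rho^{-1/3})=O(\Lambda)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{Reduction}, and use Lemma \ref{TwoStrings} with $\rho=p/k$. As $k<2\ell$,
\[\delta^{-2k}\le\exp\Big(O\big(\ell\cdot(n\ell/p)^{1/3}(\log n)^{2/3}\big)\Big).\]
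The factor $32n\ell^3$ is absorbed by this exponential.
\end{proof}

\section{Improved Sample Bounds} \label{Further}

Any other lower bound on $\delta(n,\rho)$ can take the place of Lemma \ref{TwoStrings}.

\begin{proof}[Proof of Corollary \ref{Consequences}]
Let $\rho=p/(2\ell-1)$. In each part we bound $\delta(n,\rho)$, and the claim then follows from Theorem \ref{Reduction}.

(a) Borwein and Erd\'elyi \cite{BE97} proved that, on any arc of the unit circle of length $0<a<2\pi$, a nonzero polynomial with coefficients in $\{-1,0,1\}$ has maximum modulus at least $e^{-c_1/a}$, where $c_1$ is an absolute constant. Use this in \eqref{CS} on the arc $|\arg z|\le\pi/L$, with $L=\lceil(n/\rho)^{1/3}\rceil \ge 2$. We get $\delta(n,\rho)\ge\exp(-O((n/\rho)^{1/3}))$.

(b) Krasikov and Roditty \cite{KR97} proved that a string in $\{0,1\}^n$ is determined by the multiset of its subsequences of length $m=\min\{n,\lfloor\frac{16}{7}\sqrt n\rfloor+5\}$. So for $x\ne y$, some $t\in\{0,1\}^m$ occurs a different number of times as a subsequence of $x$ and of $y$. Each occurrence contributes $\rho^m(1-\rho)^{n-m}$ to the probability of the trace $t$. Since $\rho\le\frac12n^{-1/2}$, we get $\delta(n,\rho)\ge\rho^m(1-\rho)^n\ge\rho^me^{-\sqrt n}\ge\rho^{O(\sqrt n)}$.

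(c) Suppose that $T$ traces with retention probability $\rho$ suffice to reconstruct every $n$-bit string with probability at least $2/3$. Then for all $x\ne y$,
\[\tfrac13\le\dTV\big((\mu_x^\rho)^{\otimes T},(\mu_y^\rho)^{\otimes T}\big)\le T\,\dTV(\mu_x^\rho,\mu_y^\rho),\]
so $\delta(n,\rho)\ge1/(3T)$. The main theorem of \cite{BVW26} states that, for all $\rho>0$ and $n\ge2$, one may take $T=\lceil\exp(\rho^{-7/3}(\log_2n)^c)\rceil$ for an absolute constant $c$. We may assume $c\ge1$, so that the factor $32n\ell^3$ is again absorbed.
\end{proof}

\end{document}
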